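\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
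\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Transversality of rational curves\\[3mm] on K3 surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\small \hspace{0.05\linewidth}
\begin{minipage}[t]{0.8\linewidth}
{\bf Abstract}\\
Let $(X,L)$ be a general primitively polarized complex K3 surface of
genus $g\geq 3$. By a theorem of Xi Chen, each rational curve in $|L|$
is nodal. We prove that any two of these curves meet transversally, in
$2g-2$ points which are smooth on both. This determines the number of
irreducible rational curves in $|2L|$, counted with the usual
multiplicities. When $X$ degenerates to an elliptic surface, the
holomorphic symplectic form turns the difference of two curves into a
meromorphic 1-form on the base. We show that monodromy reduces the
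order of its poles to at most two, and that the curves are then
transversal.
\end{minipage}
}

{\scriptsize \tableofcontents}

\section{Introduction}

\subsection{Rational curves in the primitive class}

\begin{definition}
A {\bf polarized K3 surface of genus $g$} is a complex K3 surface $X$
with a primitive ample class $L$ such that $L^2=2g-2$. Such pairs form
an irreducible moduli space of dimension 19 (\cite{H}). A property
holds for a {\bf general} pair if it holds on a non-empty Zariski open
subset of this space. A {\bf rational curve} is a reduced, irreducible
curve of geometric genus 0.
\end{definition}

Define integers $N_g$ by
\[
\sum_{g\geq 0}N_gq^g=\prod_{n\geq 1}(1-q^n)^{-24}
=1+24q+324q^2+3200q^3+\dots
\]
Yau and Zaslow predicted that $N_g$ counts the rational curves in
$|L|$ (\cite{YZ}). This was proved, with multiplicities, by Beauville
and by Bryan and Leung (\cite{Be}, \cite{BL}). Xi Chen showed that on
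a general surface all these curves are nodal (\cite{C1} for small
genus, \cite{C2} for all $g$). Hence there are exactly $N_g$ of them,
each with $g$ nodes. A recent survey is \cite{D}.

One expects more: on a very general K3 surface, all rational curves
should be nodal, and distinct ones should cross transversally. Chen's
theorem concerns one curve at a time. Since rational curves on a K3
surface do not move, a tangency between two of them can be destroyed
only by deforming the surface, and there are just 19 parameters for a
rapidly growing number of curves. For $g=2$, the curves in $|L|$ lie
over the bitangents of a plane sextic, and their intersections enter
Gathmann's computation in \cite{G}. To our knowledge, transversality
in the primitive class has remained open for arbitrary genus. It is
the main result of this paper.

\begin{theorem}\label{main}
Let $(X,L)$ be a general polarized K3 surface of genus $g\geq 3$, and
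$C\neq C'$ two rational curves in $|L|$. Then $C\cap C'$ consists of
$2g-2$ distinct points. In other words, at each common point both
curves are smooth, and their tangent lines are distinct.
\end{theorem}

\begin{remark}
Together with Chen's theorem, this says that $C\cup C'$ is nodal. We do
not exclude a point common to three distinct curves, and we prove
nothing about the singularities of irreducible curves in $|mL|$ for
$m>1$.
\end{remark}

\subsection{Counting curves in twice the primitive class}

The Gromov--Witten invariant of the class $2L$ is known, but it
includes reducible curves. Gathmann separated the contributions for
$g=2$, and found $70956$ irreducible ones (\cite{G}). With
Theorem \ref{main}, his argument works in every genus.

For a rational curve $R\subset X$, let $m(R)$ be the Euler number of
its compactified Jacobian. It is equal to the length of the space of
genus 0 stable maps at the normalization of $R$ (\cite{FGS}), and it
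is 1 when $R$ is nodal.

\begin{corollary}
Let $(X,L)$ be a very general polarized K3 surface of genus $g\geq 3$.
Then the sum of $m(R)$ over all rational curves $R\in|2L|$ is
\[
N_{4g-3}-(g-1)N_g^2-N_g.
\]
\end{corollary}

\begin{proof}
The reduced genus 0 invariant of $2L$ equals $N_{4g-3}+\frac18N_g$
(\cite{LL}, \cite{KMPS}). Since $\Pic X=\Z L$, a genus 0 stable map of
class $2L$ is of one of four kinds:
\begin{description}
\item[(i)] the normalization of a rational curve $R\in|2L|$;
\item[(ii)] a double cover of the normalization of a curve in $|L|$;
\item[(iii)] two copies of such a normalization, glued at the two
preimages of a node;
\item[(iv)] the normalizations of two distinct curves in $|L|$, glued
over a common point.
\end{description}
The double covers of each nodal rational curve contribute $\frac18$,
by the multiple cover formula (\cite{G}). There are $gN_g$ maps of
kind (iii), and Theorem \ref{main} gives $(2g-2)\binom{N_g}{2}$ maps
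of kind (iv). These maps have no automorphisms and are unramified; for
(iv) we use Theorem \ref{main} again. The normal bundle of such a map
is the dualizing sheaf of its source, which has no sections. Each of
them is therefore a reduced isolated point, and contributes 1.
Subtracting, we obtain the formula.
\end{proof}

\subsection{Elliptic degenerations and meromorphic forms}

Following Bryan--Leung and Chen (\cite{BL}, \cite{C2}), we specialize
$X$ to an elliptic surface with a section $S$ and a fiber $F$, so that
$L=S+gF$. Both curves converge to sums of $S$ and singular fibers, and
the two limits may coincide. As in \cite{BL}, we lift the curves to
the universal cover of a neighbourhood of a nodal fiber. There we
describe them by exact equations (Proposition \ref{graphs}).

The symplectic form identifies the normal bundle of $S$ with
$T^*\PP^1$. The leading term of the difference of the two curves thus
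becomes a meromorphic 1-form on $\PP^1$, with poles of some order $r$
(Proposition \ref{limitform}). The curves are transversal whenever
this form is non-degenerate in a suitable sense
(Proposition \ref{criterion}).

The difficulty is that $r$ can be large, and the form is then hard to
compute. We avoid such forms. Suppose that non-transversal pairs exist
on the general surface, and choose a degeneration of such pairs with
the least $r$. By Riemann's extension theorem, its form remains bounded
when two nodal fibers merge into a cuspidal one. A residue computation
shows that this forces $r\leq 2$ (Lemma \ref{bounded}). For $r\leq 2$
the forms are explicit, and non-degeneracy can be checked
(Lemma \ref{generic}).

\section{Basic notions of elliptic K3 geometry}

\subsection{Weierstrass surfaces and their deformations}\label{weier}

For the standard facts recalled in this subsection, see \cite{H}.

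\begin{definition}
A {\bf Weierstrass surface} is a smooth K3 surface $\pi:X\to\PP^1$
given by
\[
y^2=x^3+A(u)x+B(u),\qquad \deg A\leq 8,\quad \deg B\leq 12,
\]
with the zero section $S$ and the symplectic form
$\Omega=dx\wedge du/y$. Denote by $\cW$ the space of these surfaces,
and by $\cW^\circ\subset\cW$ the connected open subset where there are
24 nodal fibers. The fiber over $a\in\PP^1$ is denoted by $F_a$, and
its class by $F$.
\end{definition}

Fix $g\geq 3$. The class $L=S+gF$ is a polarization of genus $g$, and
each member of $|L|$ is the sum of $S$ and $g$ fibers. Let $\cX\to M$
be a small representative of the universal deformation of $(X,L)$.
Extend $\Omega$ to a relative symplectic form, and put
\begin{equation}\label{period}
h=\frac{1}{2\pi\I}\int_F\Omega\ \in\ {\mathcal O}(M).
\end{equation}
Then $M_0=\{h=0\}$ is a smooth hypersurface. It parametrizes the
deformations of $X$ as a Weierstrass surface, up to isomorphism.

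\begin{claim}\label{tree}
Let $\cX\to\Delta$ be a deformation of $(X,L)$ over a disk, and
$\cC\subset\cX$ a family of divisors $C_t\in|L|$ which are rational
curves for $t\neq0$. Let $\nu:\hat\cC\to\cC$ be a resolution of
singularities. Then $C_0$ is the sum of $S$ and singular fibers, and
$\nu^{-1}(F_a)$ is connected and simply connected for each $a$.
\end{claim}

\begin{proof}
The general fiber of $\hat\cC\to\Delta$ is $\PP^1$, so the central
fiber is supported on a tree of rational curves. This gives the first
assertion. One component of the tree maps isomorphically to $S$, and
$\pi\circ\nu$ contracts the others. Hence $\nu^{-1}(F_a)$ is a point
or a subtree.
\end{proof}

\subsection{Action coordinates}\label{action}

Let $F_a$ be a nodal fiber. We use its multiplicative uniformization
(\cite{Ko}). There is a local coordinate $q$ at $a$, the Tate
parameter, such that the nearby smooth fibers are $\C^*/q^\Z$. The
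universal cover of a neighbourhood of $F_a$ is an open subset of a
toric surface with coordinates $(w,q)$.The central fiber of this cover is an infinite chain of $(-2)$-curves
$\Theta_k$, $k\in\Z$. The orders of $q$ and $w$ along $\Theta_k$ are
$1$ and $k$. The deck group is generated by $T(w,q)=(qw,q)$, and the
section $S$ lifts to $\{w=1\}$.

\begin{definition}
The {\bf action coordinate} at $a$ is the local coordinate $z=z_a$ on
$\PP^1$ such that
\[
\Omega=\frac{dw}{w}\wedge dz,\qquad z(a)=0.
\]
Replacing $w$ by $w^{-1}$ changes the sign of $z$. A choice of this
sign is called an {\bf orientation} of $F_a$. We put
$\lambda_a=\frac{dq}{dz}(a)\neq0$.
\end{definition}

\begin{example}\label{cubic}
The surface $y^2=x^3-3x+2U$, with the form $dx\wedge dU/y$, has nodal
fibers at $U=\pm1$. Let $Z_\pm$ be their action coordinates. The
derivative of $Z_-$ is proportional to the period of $dx/y$ over the
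vanishing cycle. This classical period is a multiple of
${}_2F_1(\frac16,\frac56;1;E)$, where $E=(1+U)/2$. Hence
\begin{equation}\label{hypergeom}
Z_-={\rm const}\cdot E\cdot{}_2F_1(\tfrac16,\tfrac56;2;E),\qquad
(U^2-1)Z_-''+\tfrac5{36}Z_-=0.
\end{equation}
The symmetry $(x,y,U)\mapsto(-x,\I y,-U)$ shows that
\begin{equation}\label{symmetry}
Z_+(U)=\pm\I Z_-(-U).
\end{equation}
\end{example}

\begin{claim}\label{transitive}
The monodromy of $\cW^\circ$ acts transitively on ordered pairs of
distinct oriented nodal fibers.
\end{claim}

\begin{proof}
We may discard the surfaces with a singular fiber at infinity. If the
node of $F_a$ has abscissa $x_0$, then
$\frac{dz}{du}(a)=\pm(3x_0)^{-1/2}$. An orientation is therefore a
choice of $\tau$ with $\tau^2=x_0$, that is, with $A(a)=-3\tau^4$ and
$B(a)=2\tau^6$. For $a\neq a'$, these conditions at $(a,\tau)$ and
$(a',\tau')$ are independent affine conditions on $(A,B)$. Thus the
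covering space of ordered oriented pairs is Zariski open in an affine
bundle over an irreducible variety, and is connected.
\end{proof}

\subsection{Forms with rational principal parts}

\begin{definition}\label{Lambda}
Let $X\in\cW^\circ$ and $r\geq1$. Denote by $\Lambda_r(X)$ the
$\Q$-vector space of meromorphic 1-forms $\sigma$ on $\PP^1$ which are
holomorphic outside of the 24 critical values of $\pi$, and have an
expansion
\[
\sigma=\bigl(c_az_a^{-r}+\kappa_a+O(z_a)\bigr)\,dz_a,\qquad
c_a\in\Q,\quad\kappa_a\in\C,
\]
at each critical value $a$. We call $\sigma$ {\bf non-degenerate} if
all its zeros are simple, and $\kappa_a\notin\Q\cdot\lambda_a^r$ for
each $a$. In particular, the numbers $\kappa_a$ are then non-zero.
\end{definition}

The form is determined by the numbers $c_a$. These are arbitrary for
$r\geq2$, and subject only to $\sum c_a=0$ for $r=1$. A change of
orientation multiplies $c_a$ by $(-1)^{r-1}$. Hence the spaces
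$\Lambda_r(X)$ form a local system $\Lambda_r$ on $\cW^\circ$. Its
{\bf flat sections} are those with locally constant $c_a$.

\section{Degenerating pairs of rational curves}

Throughout this section, $\cX\to\Delta$ is a deformation of $(X,L)$
over a disk with coordinate $t$, where $X\in\cW^\circ$. We assume that
the period \eqref{period} satisfies $h(t)\neq0$ for $t\neq0$, and we
shrink the disk when necessary.

\begin{definition}
A {\bf degenerating pair} consists of two families
$\cC,\cC'\subset\cX$ of divisors in $|L|$, such that $C_t$ and $C'_t$
are distinct rational curves for all $t\neq0$.
\end{definition}

\subsection{Equations near a nodal fiber}

Fix an oriented nodal fiber $F_a$. Let $\tilde\cX$ be the universal
cover of a neighbourhood of $F_a$ in $\cX$ which retracts onto $F_a$.
For a large integer $N$, put
\[
\Theta=\bigcup_{|k|<N}\Theta_k,\qquad
J=\{\pm\tfrac12,\pm\tfrac32,\dots,\pm(N-\tfrac12)\}.
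\]
On the central fiber, the functions $z$, $\xi=z^Nw$ and
$\eta=z^Nw^{-1}$ contract $\Theta$ to the singular point of the
surface $\xi\eta=z^{2N}$.

\begin{proposition}\label{model}
The functions $\xi,\eta,z$ extend to a neighbourhood of $\Theta$ in
$\tilde\cX$ in such a way that
\begin{equation}\label{An}
\xi\eta=\prod_{j\in J}\bigl(z-jh(t)\bigr).
\end{equation}
For $t\neq0$, they identify the fiber of this neighbourhood with an
open subset of the surface \eqref{An}.
\end{proposition}

\begin{proof}
A deformation of a resolution of a rational surface singularity blows
down to a flat deformation of the singularity, and the blow-down map
is a resolution on each fiber (\cite{R}, \cite{W}). By the form of the
versal deformation of $A_{2N-1}$, we obtain extensions satisfying
$\xi\eta=P(z,t)$, where $P$ is monic of degree $2N$ in $z$.

Let $V_t\subset\tilde\cX$ be the preimage of a Milnor ball. Then
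$H_2(V_t,\Z)=H_2(\Theta,\Z)$, and each $\Theta_k$ projects to the
class $F$. For $t\neq0$, the period of $F$ is non-zero, so $V_t$
contains no compact curves. Hence $V_t$ is isomorphic to its image,
and $P$ has $2N$ distinct roots $z_i$.

Write $\Omega=H\,\frac{d\xi}{\xi}\wedge dz$. The function $H$ is
holomorphic on the normal threefold $\xi\eta=P$, and $H=1$ for $t=0$.
Its average $H_0$ over the circle action
$(\xi,\eta)\mapsto(e^{\I\theta}\xi,e^{-\I\theta}\eta)$ is a
holomorphic function of $(z,t)$. Replace $z$ by $\int_0^zH_0\,dz$,
apply Weierstrass preparation to $P$, and absorb the resulting unit
into $\eta$. Nothing changes for $t=0$.

Now the vanishing sphere over a path from $z_i$ to $z_j$ has period
$\pm2\pi\I(z_i-z_j)$. These spheres represent the roots
$\pm(e_i-e_j)$ of the lattice $H_2(V_t,\Z)$, which is of type
$A_{2N-1}$. The classes $\Theta_k$ form a system of simple roots, and
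each has period $2\pi\I h$. Therefore the $z_i$ form an arithmetic
progression with difference $h$. It remains to subtract their mean
value from $z$.
\end{proof}

Let $\cC$ be one of the two families, $\nu$ a resolution of $\cC$, and
$\Gamma=\nu^{-1}(F_a)$. By Claim \ref{tree}, near $\Gamma$ the map
$\nu$ lifts to a map $\tilde\nu$ into $\tilde\cX$. We choose the lift
which sends the component over $S$ to $\{w=1\}$, and call
$T^k\circ\tilde\nu$ the {\bf sheet of index $k$}. Only finitely many
sheets will be used at a time. We take $N$ so large that each of them
maps $\Gamma$ into $\Theta$.

For a subset $I\subset J$, put $P_I=\prod_{j\in I}(z-jh)$.

\begin{proposition}\label{graphs}
For $t\neq0$, the sheet of index $k$ is an embedded graph
\[
\xi=\epsilon(z,t)P_I,\qquad \eta=\epsilon(z,t)^{-1}P_{J\setminus I}
\]
over a fixed disk in the $z$-plane. Here $I\subset J$ has $N+k$
elements, $\epsilon$ is holomorphic near $(0,0)$, and
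$\epsilon(0,0)=\lambda_a^k$. If $k=0$, then $\epsilon(z,0)=1$.
\end{proposition}

\begin{proof}
Pull back $\xi,\eta,z$ to a neighbourhood of $\Gamma$. The fiber of
the map $(z,t)$ over the origin is $\Gamma$, so, after shrinking, this
map is proper over a bidisk. A point $(z,0)$ with $z\neq0$ has a
single preimage, and at a general such point the map is a local
isomorphism, because $S$ has multiplicity one in $C_0$. Hence the map
is bimeromorphic, and $\xi,\eta$ descend to holomorphic functions of
$(z,t)$.

The equations now follow from \eqref{An} and unique factorization in
$\C\{z,t\}$. For $t=0$ we have
$\xi=z^Nq^k=\lambda_a^kz^{N+k}(1+O(z))$. This gives the remaining
assertions.
\end{proof}

Consider two sheets, with data $(I,\epsilon)$ and $(I',\epsilon')$,
and put
\begin{equation}\label{G}
G=\epsilon P_{I\setminus I'}-\epsilon'P_{I'\setminus I}.
\end{equation}
Then $\xi-\xi'=P_{I\cap I'}\,G$ and
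$\eta-\eta'=-(\epsilon\epsilon')^{-1}P_{J\setminus(I\cup I')}\,G$.
For $t\neq0$, the two cofactors of $G$ have no common zero. Therefore
the intersection points of the two sheets, with their multiplicities,
are the zeros of $G(\cdot,t)$.

\subsection{The limit form}

Let $S^\circ$ be the part of $S$ which lies in smooth fibers. Near a
point of $S^\circ$, choose coordinates $(u,p,t)$ on $\cX$, with $u$
restricting to a coordinate on $S$. By Claim \ref{tree} and the
implicit function theorem, $\cC$ and $\cC'$ are graphs $p=\phi(u,t)$
and $p=\phi'(u,t)$.

Let $t^m$ be the largest power of $t$ which divides $\phi-\phi'$. This
$m$ is the intersection multiplicity of $\cC$ and $\cC'$ along $S$,
and does not depend on the chart. The coefficient of $t^m$ in
$(\phi-\phi')\partial_p$ is a well-defined non-zero section of the
normal bundle of $S^\circ$. Contracting it with $\Omega$, we obtain a
holomorphic 1-form on $S^\circ\subset\PP^1$.

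\begin{proposition}\label{limitform}
One has $m=r\cdot\ord_th$ for some integer $r\geq1$, and
\begin{equation}\label{sigma}
\sigma:=\lim_{t\to0}\frac{\phi-\phi'}{h^r}\;
\Omega(\partial_p,\cdot)\big|_S
\end{equation}
is a non-zero element of $\Lambda_r(X)$. If $(I,\epsilon)$ and
$(I',\epsilon')$ are the sheets of index 0 of $\cC$ and $\cC'$ at
$F_a$, then
\begin{equation}\label{psi}
\log(\epsilon/\epsilon')=h^r\psi(z,t),
\end{equation}
where $\psi$ is holomorphic and $\psi(0,0)=\kappa_a$.
\end{proposition}

\begin{proof}
Consider the rational function
\[
R_a(\zeta)=\prod_{j\in I}(\zeta-j)\Big/\prod_{j\in I'}(\zeta-j).
\]
Since $|I|=|I'|$, we have
$\log R_a=\sum_{l\geq1}c_{a,l}\,\zeta^{-l}$ near infinity, with
$c_{a,l}\in\Q$. Over an annulus around $a$, use the coordinates $z$
and $p=\log(\xi/z^N)$. Then $\Omega=dp\wedge dz$ for $t=0$, and
\[
\phi-\phi'=\sum_{l\geq1}c_{a,l}\,h^lz^{-l}+\log(\epsilon/\epsilon').
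\]
The two summands are the negative and the non-negative parts of a
Laurent series in $z$. Hence each of them is divisible by $t^m$.

It follows that $c_{a,l}=0$ whenever $l\cdot\ord_th<m$, and that only
the term with $l\cdot\ord_th=m$ can contribute a pole to the leading
coefficient. A non-zero 1-form on $\PP^1$ has a pole, so this equality
holds for some integer $l=r$. All the assertions follow, with
$c_a=c_{a,r}$.
\end{proof}

\begin{definition}
We call $r$ the {\bf order} of the degenerating pair, and $\sigma$ its
{\bf limit form}.
\end{definition}

Rescaling $\Omega$ affects neither $r$, nor the numbers $c_a$, nor the
non-degeneracy of $\sigma$.

\subsection{A criterion of transversality}

\begin{proposition}\label{criterion}
Suppose that the limit form of a degenerating pair is non-degenerate.
Then, for all small $t\neq0$, the curves $C_t$ and $C'_t$ have
intersection multiplicity 1 at each common point.
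\end{proposition}

\begin{proof}
Otherwise there is a convergent sequence of points of higher
intersection multiplicity, with $t\to0$, $t\neq0$. All limits and
asymptotics below refer to this sequence, and we pass to subsequences
freely. The limit point does not belong to $S^\circ$, by \eqref{sigma}
and the simplicity of the zeros of $\sigma$. Hence it lies in a nodal
fiber $F_a$.

Lift the sequence to a convergent sequence in $\tilde\cX$. The local
branches of the two curves lift to sheets of bounded index, and we may
assume that these indices are constant. Sheets are embedded, so
different branches of the same curve have different indices. Thus
either two sheets are tangent at our points, or three sheets pass
through them. Put $\zeta=z/h$, and note that $z\to0$.

\medskip

{\bf Step 1: sheets of different indices.} Suppose that our points lie
on two sheets with $|I|-|I'|=k>0$. By \eqref{G}, they satisfy
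\[
\frac{\epsilon}{\epsilon'}\,h^k\prod_{j\in I\setminus I'}(\zeta-j)
=\prod_{j\in I'\setminus I}(\zeta-j).
\]
If $\zeta\to\infty$, this gives $\lambda_a^kz^k\to1$, which is
impossible. On bounded sets of $\zeta$, the left side tends to zero
uniformly. Therefore $\zeta$ converges to a root $j$ of the right
side. This root is simple, so the intersection is transversal, and
\begin{equation}\label{unequal}
\zeta-j\sim\rho\,(\lambda_ah)^k,\qquad
j\in I'\setminus I,\quad\rho\in\Q^*.
\end{equation}

\medskip

{\bf Step 2: sheets of the same index.} Suppose that our points lie on
sheets of $\cC$ and $\cC'$ with the same index. Applying a power of
$T$, we make this index zero. By \eqref{G} and \eqref{psi}, the
equation of the intersection is
\begin{equation}\label{equal}
\log R_a(z/h)=-h^r\psi(z,t).
\end{equation}
Since $\psi(0,0)=\kappa_a\neq0$, the function $R_a$ is not constant.
Let $\zeta\to\zeta_*\in\PP^1$; then $R_a(\zeta_*)=1$. Put
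$v=\zeta-\zeta_*$ if $\zeta_*$ is finite, and $v=1/\zeta$ otherwise.
Write $\log R_a=\rho'v^d+\dots$, with $\rho'\neq0$ and $d\geq1$. Then
\begin{equation}\label{equal2}
\rho'v^d\sim-\kappa_ah^r.
\end{equation}
The $z$-derivative of the left side of \eqref{equal} is asymptotic to
$-d\,\kappa_ah^r\,\partial_zv/v$. The quotient $v/\partial_zv$ equals
$z-h\zeta_*$ or $-z$, and tends to zero. On the other hand, the
$z$-derivative of the right side is $O(h^r)$. Hence this intersection
is also transversal.

\medskip

{\bf Step 3: three sheets.} Suppose that our points lie on three
sheets. Two of them come from the same curve, so Step 1 gives
$\zeta\to j\in J$. Among the three subsets of $J$, there are two which
both contain $j$ or both omit it. By \eqref{unequal}, the
corresponding sheets have the same index.

Apply a power of $T$ to make this index zero. The third sheet then has
index $k\neq0$. We apply Steps 1 and 2 to the translated sequence. Now
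$\zeta_*\in J$ is rational, hence so is $\rho'$. Comparing
\eqref{unequal} with \eqref{equal2}, we find
\[
\rho'\rho^d(\lambda_ah)^{|k|d}\sim-\kappa_ah^r.
\]
Therefore $|k|d=r$ and $\kappa_a\in\Q\cdot\lambda_a^r$, contrary to
the assumption.
\end{proof}

\section{Transversality on the general K3 surface}

\subsection{Pairs of minimal order}

Consider the Weierstrass surfaces
\begin{equation}\label{Xs}
X_s:\quad y^2=x^3-3(u^8+s^4)x+2u.
\end{equation}
Their discriminant is proportional to $(u^8+s^4)^3-u^2$. The surface
$X_0\in\cW$ has a cuspidal fiber at $u=0$ and 22 nodal fibers on the
unit circle. For small $s>0$ we have $X_s\in\cW^\circ$, and there are
two critical values $a_\pm\sim\pm s^6$ near zero.

Theorem \ref{main} will be deduced from two lemmas about the local
systems $\Lambda_r$. Their proofs occupy the rest of the paper.

\begin{lemma}\label{bounded}
Let $\sigma$ be a non-zero germ of a flat section of $\Lambda_r$.
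Suppose that every analytic continuation of $\sigma$ to the family
$X_s$ stays bounded on the circle $|u|=\frac12$ as $s\to0^+$. Then
$r\leq2$.
\end{lemma}

\begin{proof}
See Subsection \ref{cusp}.
\end{proof}

\begin{lemma}\label{generic}
Let $\sigma$ be a non-zero germ of a flat section of $\Lambda_r$, with
$r\leq2$. Then $\sigma$ is non-degenerate outside of a countable union
of proper analytic subsets.
\end{lemma}

\begin{proof}
See Subsection \ref{loworder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call a pair of distinct rational curves in $|L|$ {\bf bad} if they
have fewer than $2g-2$ common points. This is a constructible
condition. Suppose that the theorem is false. The moduli space being
irreducible, the general surface then carries a bad pair.

\medskip

{\bf Step 1: the space of bad pairs.} Let $X\in\cW$, and let
$M\supset M_0$ be as in Subsection \ref{weier}. Take the closure of
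the set of bad pairs in the relative $|L|\times|L|$ over $M$. Let
$\cN$ be the normalization of the union of its components which
dominate $M$. By Claim \ref{tree}, the central fiber of $\cN\to M$ is
finite. After shrinking $M$, this map is finite and surjective.

Let $D$ be an irreducible component of $\{h=0\}\subset\cN$. It maps
onto $M_0$, so its general point lies over a surface from $\cW^\circ$.
A disk transversal to $D$ at a general point defines a degenerating
pair, which is bad for $t\neq0$.

Choose relative coordinates $(u,p)$ on $\cX\to M$ near a point of
$S^\circ$. The two curves parametrized by $\cN$ are graphs in this
chart, and their difference $\delta=\phi-\phi'$ is a holomorphic
function of $u$ and of the point of $\cN$. Applying
Proposition \ref{limitform} to the transversal disks, we find an
integer $r(D)\geq1$ such that
\begin{equation}\label{rD}
\ord_D\delta=r(D)\cdot\ord_Dh.
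\end{equation}
By \eqref{sigma}, the restriction of $h^{-r(D)}\delta$ to $D$ defines
a non-zero form $\sigma_D\in\Lambda_{r(D)}$ at each general point of
$D$. Its coefficients $c_a$ are rational and vary continuously, so
they are locally constant.

\medskip

{\bf Step 2: monodromy invariance.} If $X\in\cW^\circ$, the local
systems $\Lambda_r$ are trivial near $X$, and $\sigma_D$ is a flat
section over the whole of $M_0$. Since each $D$ maps onto $M_0$, the
finite non-empty set
\[
\Sigma=\{(r(D),\sigma_D)\}
\]
does not change when $X$ is replaced by a nearby point of $\cW^\circ$.
Hence $\Sigma$ is invariant under analytic continuation in
$\cW^\circ$. Choose $(r,\sigma)\in\Sigma$ with the least $r$.

\medskip

{\bf Step 3: boundedness.} Apply Step 1 to the surface $X_0$ from
\eqref{Xs}. Every component $D$ has points over $\cW^\circ$, so
$r(D)\geq r$. By \eqref{rD}, the meromorphic function $h^{-r}\delta$
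has no polar divisor. Since $\cN$ is normal, this function is
holomorphic. It is therefore bounded over a neighbourhood of the
center of $M$.

By Step 2, each continuation of $\sigma$ to $X_s$ is given, via
\eqref{sigma}, by the value of $h^{-r}\delta$ at a point of $\cN$ over
$X_s$. Covering the circle $|u|=\frac12$ by finitely many charts, we
see that $\sigma$ satisfies the assumption of Lemma \ref{bounded}.
Hence $r\leq2$.

\medskip

{\bf Step 4: the contradiction.} Let $D$ be a component with
$(r(D),\sigma_D)=(r,\sigma)$. By Lemma \ref{generic}, the form
$\sigma$ is non-degenerate at a very general point of $D$. A
transversal disk through this point gives a degenerating pair which is
bad for $t\neq0$. This contradicts Proposition \ref{criterion}.
\end{proof}

\subsection{Residues near a cuspidal fiber}\label{cusp}

Let $Z$ be a non-zero multiple of the function $Z_-$ from
Example \ref{cubic}, and put
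\[
\mu_{k,n}=\Res_{U=-1}\,U^kZ^{-n-1}dZ.
\]
We determine the signs of some of these numbers by moving the contour
to a branch cut. This is the dispersion relation technique used by
Bender and Wu for the anharmonic oscillator (\cite{BW}).

\begin{sublemma}\label{mu}
One has $\mu_{1,n}\neq0$ for $n\geq2$, and $\mu_{2,n}\neq0$ for
$n\geq4$.
\end{sublemma}

\begin{proof}
The function $Z$ is holomorphic on $\C\setminus[1,\infty)$, and
vanishes there only at $U=-1$. Indeed,
${}_2F_1(\frac16,\frac56;2;E)$ is a positive multiple of Euler's
integral
\[
\int_0^1\tau^{-1/6}(1-\tau)^{1/6}(1-\tau E)^{-1/6}\,d\tau,
\]
which has positive real part.

Put $\alpha_1=\frac56$ and $\alpha_2=\frac16$. On $[1,\infty)$, the
differential equation \eqref{hypergeom} has the solutions
\[
f_i={\rm const}\cdot U^{\alpha_i}\,
{}_2F_1\bigl(-\tfrac{\alpha_i}{2},\tfrac{1-\alpha_i}{2};
\tfrac32-\alpha_i;U^{-2}\bigr),\qquad f_i(1)=1.
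\]
All non-constant terms of these hypergeometric series are negative,
and their sums at $U=1$ are positive by Gauss' formula. Hence $f_i>0$
and $Uf_i'\geq\alpha_if_i$. The Wronskian $f_1'f_2-f_1f_2'$ is
constant, and it is positive, as one sees at infinity. In particular,
$f_1>f_2$ for $U>1$.

The solutions which tend to zero at $U=-1$ form a line. We may
therefore normalize $Z$ by $Z(U)=f_2(-U)-f_1(-U)$ for $U<-1$.
Continuing through the upper half-plane, we obtain the boundary value
\[
Z=e^{\pi\I/6}f_1+e^{-\pi\I/6}f_2
\]
on the upper side of the cut. There $|Z|^2=f_1^2+f_1f_2+f_2^2$, and
\[
U\frac{d|Z|^2}{dU}-|Z|^2\ \geq\ \tfrac23(f_1^2-f_2^2)>0
\qquad\text{for }U>1.
\]
Thus $|Z|$ increases and $U|Z|^{-2}$ decreases. The argument
$\vartheta$ of $Z$ increases from $0$ to $\pi/6$, and
$|Z|^2\,d\vartheta/dU$ is a constant $W>0$, proportional to the
Wronskian.

Integrate by parts, and move the contour to the cut. This is allowed
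when $6k<5n$, because $|Z|$ grows like $|U|^{5/6}$. We obtain
\begin{align*}
\mu_{k,n}&=\frac kn\Res_{U=-1}U^{k-1}Z^{-n}dU
=\frac{k}{n\pi}\int_1^\infty U^{k-1}\Im(Z^{-n})\,dU\\
&=-\frac{k}{n\pi W}\int_0^{\pi/6}U^{k-1}|Z|^{2-n}
\sin(n\vartheta)\,d\vartheta.
\end{align*}
For $k=1$, $n=2$, the last integrand is positive. In the other cases
under consideration, $U^{k-1}|Z|^{2-n}$ is a positive, strictly
decreasing function of $\vartheta$. Each positive arch of the sine
then outweighs the next negative one, and the integral is again
positive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bounded}]
Suppose that $n=r-1\geq2$. In \eqref{Xs}, replace $(x,y,u)$ by
$(s^2x,s^3y,s^6U)$. The equation and the symplectic form become
\[
y^2=x^3-3(1+s^{44}U^8)x+2U,\qquad \Omega=s^5\,dx\wedge dU/y.
\]
Hence $s^{-5}z_{a_\pm}$, as a function of $U$, converges to $Z_\pm$.

Take any continuation of $\sigma$, and let $c_\pm\in\Q$ be its
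coefficients at $a_\pm$. By the residue theorem and \eqref{symmetry},
\[
\frac{1}{2\pi\I}\oint_{|u|=1/2}u^k\sigma
=s^{6k-5n}\Bigl(\mu_{k,n}\bigl(c_-+(-1)^k\iota^nc_+\bigr)+o(1)\Bigr).
\]
Here $\mu_{k,n}$ is computed with $Z=Z_-$, and $\iota=\pm\I$ does not
depend on $k$. The left side is bounded. By Sublemma \ref{mu}, we have
\[
c_-+(-1)^k\iota^nc_+=0
\]
for $k=1$, and also for $k=2$ if $n\geq4$.

For odd $n$, this gives $c_+=c_-=0$, because both numbers are real.
For even $n\geq4$, the two equations give the same conclusion. For
$n=2$ we obtain $c_++c_-=0$; in this case the coefficients do not
depend on orientations.

By Claim \ref{transitive}, any two critical values can be moved to
$a_+$ and $a_-$. Hence all $c_a$ vanish when $n\geq3$. When $n=2$, we
have $c_a+c_{a'}=0$ for all $a\neq a'$, and again all $c_a$ vanish.
This is impossible, since $\sigma\neq0$.
\end{proof}

\subsection{Forms with simple or double poles}\label{loworder}

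It remains to prove Lemma \ref{generic}. Continue $\sigma$ to the
universal cover of $\cW^\circ$. The existence of a multiple zero is a
closed analytic condition, and the functions $\kappa_a/\lambda_a^r$
are holomorphic. It suffices to show that none of these functions is
constant, and that $\sigma$ has only simple zeros on some surface.

We use the surfaces
\[
y^2=x^3-3x+2b(u),\qquad\deg b=12,
\]
obtained from Example \ref{cubic} by the base change $U=b(u)$. Their
critical values $a_1,\dots,a_{24}$ are the solutions of $b=\pm1$, and
\begin{equation}\label{dzi}
dz_{a_i}=Z_\pm'(b(u))\,du.
\end{equation}
In particular, $\frac{dz_{a_i}}{du}(a_i)$ does not depend on $b$.
Since $r\leq2$, a flat section of $\Lambda_r$ has the form
\begin{equation}\label{explicit}
\sigma=\sum_{i=1}^{24}\frac{\gamma_i\,du}{(u-a_i)^r},\qquad
\gamma_i=c_{a_i}\Bigl(\frac{dz_{a_i}}{du}(a_i)\Bigr)^{1-r},
\end{equation}
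with constant $\gamma_i$.

Fix a polynomial $b_0$ of degree 12 such that
$b_0+1=\beta u^2+O(u^3)$, with $\beta\neq0$, and such that the
non-zero roots of $b_0^2-1$ are simple. Let $b\to b_0$, and let
$a_1,a_2$ be the two roots of $b+1$ which tend to zero. Then
\begin{equation}\label{bprime}
b'(a_1)\sim\beta(a_1-a_2)\sim-b'(a_2).
\end{equation}
By Claim \ref{transitive}, any two oriented nodal fibers can be moved
to $a_1$ and $a_2$.

\begin{claim}
None of the functions $\kappa_a/\lambda_a^r$ is constant.
\end{claim}

\begin{proof}
Move $a$ to $a_1$. The Tate parameter is a function of $U=b(u)$, so
$\lambda_{a_1}$ is proportional to $b'(a_1)$, and tends to zero. It
suffices to show that $\kappa_{a_1}$ does not.

If $c_{a'}\neq0$ for some $a'\neq a$, move $a'$ to $a_2$ at the same
time. By \eqref{dzi}, $z_{a_1}$ converges to a local coordinate at
$u=0$. The term $i=2$ of \eqref{explicit} contributes a non-zero
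multiple of $(a_1-a_2)^{-r}$ to $\kappa_{a_1}$, while the other
contributions are bounded. Hence $\kappa_{a_1}\to\infty$.

Otherwise $\sigma$ has a single pole, and $r=2$. By \eqref{hypergeom}
and \eqref{dzi}, the limit of $z_{a_1}$ is proportional to
$\hat z=u+\frac{5\beta}{216}u^3+O(u^4)$. The limit of $\sigma$ is
\[
\gamma_1\frac{du}{u^2}
=\gamma_1\Bigl(\hat z^{-2}-\frac{5\beta}{216}+O(\hat z)\Bigr)d\hat z.
\]
Hence $\kappa_{a_1}$ has a non-zero limit.
\end{proof}

\begin{claim}
On some surface, all zeros of $\sigma$ are simple.
\end{claim}

\begin{proof}
We can arrange that $\gamma_1\neq0$ and $\gamma_1\neq\gamma_2$. For
$r=1$, the numbers $c_a$ have sum zero and are not all zero, so they
are not all equal. For $r=2$, we may use a change of orientation to
reverse the sign of $\gamma_1$ without changing $\gamma_2$.

Suppose that $\sigma$ has a multiple zero $v\in\PP^1$ for all $b$.
Near a general $b$, we can choose $v$ to depend holomorphically on
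$b$. A variation $\dot b$ of degree at most 12 moves the critical
values by $\dot a_i=-\dot b(a_i)/b'(a_i)$.

If $v$ is finite, differentiate the identity
$\sum\gamma_i(v-a_i)^{-r}=0$. The term with $\dot v$ drops out,
because the zero is multiple. If $v\equiv\infty$, the expansion of
\eqref{explicit} at infinity gives $\sum\gamma_ia_i=0$, and we
differentiate this identity instead. In both cases we obtain
\begin{equation}\label{conormal}
\sum_{\gamma_i\neq0}
\frac{\gamma_i\,\dot b(a_i)}{b'(a_i)\,\ell(a_i)^{r+1}}=0
\qquad\text{for all }\dot b.
\end{equation}
Here $\ell$ is proportional to $u-v$ in the first case, and is
constant in the second. Normalize $\ell$ to have norm 1, and take a
sequence of general $b\to b_0$ along which $\ell$ converges to some
$\ell_0\neq0$.

If $\ell_0(0)=0$, put $\dot b=u-a_2$. The term $i=2$ of
\eqref{conormal} vanishes, and the terms with $i\geq3$ are bounded. By
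\eqref{bprime}, the term $i=1$ tends to infinity. This is a
contradiction.

If $\ell_0(0)\neq0$, at most one of the $a_i$ converges to a root of
$\ell_0$, and for this one $i\geq3$. Put $\dot b=u-a_i$ if it exists,
and $\dot b=1$ otherwise. All terms with $i\geq3$ are then bounded.
Multiply \eqref{conormal} by $a_1-a_2$ and pass to the limit. By
\eqref{bprime}, this gives $\gamma_1=\gamma_2$, again a contradiction.
\end{proof}

These two claims prove Lemma \ref{generic}, and complete the proof of
Theorem \ref{main}.

\end{document}
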